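\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The spectral expansion on $GL(3)$ by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buttcane's explicit spectral expansion for the non-cuspidal part of $L^2(SL(3,\Z)\backslash SL(3,\R))$, in all weights, from the classical theory of $SL(2,\Z)$.
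One application of Poisson summation continues all of the Eisenstein series, and a second moment computation gives the maximal parabolic spectrum.
The residual terms then only have to be recognized, not evaluated.
\end{abstract}

\maketitle

\section{Introduction}
The decomposition of $L^2(\Gamma\backslash G)$ by Eisenstein series goes back to Selberg \cite{Sel} in rank one and to Langlands \cite{Lan1,Lan2} in general.
A proof has to continue the Eisenstein series to the unitary axis, and then show that their wave packets account for everything that is not cuspidal.
Langlands does the latter by shifting contours and keeping track of the residues.
There is now a second route for general groups, which joins the continuation theorem of Bernstein and Lapid \cite{BL} to work of Lapid and Delorme on truncated inner products and tempered forms; see \cite{Del,Lap}.

For $\Gamma=SL(3,\Z)$, the residue calculation on spherical functions has been explained by Labesse \cite{Lab} and recently reworked by Hegde \cite{Heg}, with the continuation and functional equations taken from the general theory.
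Three residual integrals appear and are shifted a second time.
One then checks that two of the resulting point residues vanish, and that the three integrals combine through a matrix of rank one.

Buttcane \cite{But} obtained the expansion explicitly in all weights.
His proof develops the matrix-valued Whittaker functions, uses the Fourier coefficients computed by Bump and Miyazaki, and verifies the functional equations and the residues by direct calculation.

Our aim is to prove his theorem without these calculations and without the general theory.
We use no Whittaker functions, non-constant Fourier coefficients, truncation, or zero-free regions for $GL(2)$ $L$-functions.
The main saving comes from the order of the argument.
We first show, without crossing any pole, that each term of the expansion is an orthogonal projection.
This fixes all of the constants.
Afterwards it is enough to see that each residual integral, separately, lies in the range of the maximal parabolic projection up to a constant function, so no cancellation has to be checked.

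The individual tools are known.
Continuing Eisenstein series by theta functions, with a differential operator that removes the singular terms, is a method of Selberg and Maass; see \cite{Maa,Ter}.
The second moment of a lattice sum is due to Rogers \cite{Rog}, and its relation to incomplete Eisenstein series is used in the opposite direction by Kelmer and Yu \cite{KY}.
Incomplete Eisenstein series and the contour shift are as in \cite{Lan1}.
Clearing poles with a polynomial to isolate the most continuous spectrum is a device used on symmetric spaces in \cite{BS}, and regularity on the unitary axis is deduced from square-integrability in a $p$-adic setting in \cite{DHS}.

In section \ref{sect:Back} we list the facts about $GL(2)$ that we take as input.
In section \ref{sect:Theta} we continue the series induced from a $GL(2)$ form, whether it is cuspidal, constant or Eisenstein.
Sections \ref{sect:Min} and \ref{sect:Max} construct the minimal and maximal parabolic projections, and section \ref{sect:Res} shows that they are orthogonal and that only the constants are missing.

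To state the result, let $G=SL(3,\R)$ and $X=\Gamma\backslash G$.
Let $\cS_2^d$ consist of the constant $\sqrt{6/\pi}$ and orthonormal Hecke bases of the $SL(2,\Z)$ Maass cusp forms of weight zero and of the holomorphic cusp forms of even weight at most $d$.
The matrix-valued Eisenstein series are those of \cite{But}; see \eqref{eq:Entries}.

\begin{thm}
\label{thm:Main}
For $f\in C_c^\infty(X)$, put
\begin{align*}
f_0(g)&=\frac1{24}\sum_{d\ge0}\frac{2d+1}{(2\pi i)^2}\int_{\Re\mu=0}\Tr\Bigl(E^d(g,\mu)\int_X f(g')\overline{E^d(g',\mu)^T}\,dg'\Bigr)d\mu,\\
f_1(g)&=\sum_{d\ge0}\sum_{\Phi\in\cS_2^d}\frac{2d+1}{2\pi i}\int_{\Re s=0}\Tr\Bigl(E^d(g,\Phi,s)\int_X f(g')\overline{E^d(g',\Phi,s)^T}\,dg'\Bigr)ds,\\
f_2&=\frac{1}{\vol X}\int_X f(g)\,dg=\frac{16}{\zeta(3)}\int_X f(g)\,dg.
\end{align*}
These converge absolutely and locally uniformly, and they are the projections of $f$ onto three mutually orthogonal subspaces of $L^2(X)$.
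The function $f-f_0-f_1-f_2$ is square-integrable and cuspidal.
\end{thm}

Cuspidal means that the constant terms along both maximal parabolic subgroups vanish.

Two normalizations need comment when comparing with \cite[Theorem 1]{But}.
First, the cusp forms must be normalized in the measure for which $\sqrt{6/\pi}$ has norm one, that is, half the usual hyperbolic measure on the fundamental domain.
Second, the coefficient of $f_2$ is printed there as $1/(4/\zeta(3))$.
It has to be $1/\vol X$, which we compute in section \ref{sect:Moment}; the value $16/\zeta(3)$ agrees with the residue found in \cite[Section 6]{But}.

\section{Background}
\label{sect:Back}
\subsection{Groups and measures}
Let $K=SO(3,\R)$, let $U$ be the upper triangular unipotent group, and let $V$ be the group of the four diagonal matrices in $K$.
We write $g=xyk$ with $x\in U(\R)$, $y=\diag(a_1,a_2,a_3)$ positive and $k\in K$, and set
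\[ y_1=a_2/a_3,\qquad y_2=a_1/a_2,\qquad dg=dx\,\frac{dy_1\,dy_2}{(y_1y_2)^3}\,dk. \]
Here $dx$ is Lebesgue measure and $dk$ has mass one.
For $\mu\in\C^3$ with sum zero, put $d\mu=d\mu_1\,d\mu_2$, $\rho=(1,0,-1)$ and
\begin{gather*}
u_1=\mu_1-\mu_2,\qquad u_2=\mu_2-\mu_3,\qquad u_3=u_1+u_2,\\
p_{\rho+\mu}(y)=y_1^{1-\mu_3}y_2^{1+\mu_1}=a_1^{1+u_1}a_3^{-1-u_2}.
\end{gather*}
We often use $(u_1,u_2)$ as coordinates for $\mu$.
The Weyl group $W$ acts by the permutations $\mu\mapsto\mu^w$.

Let $P\subset G$ be the group of matrices with bottom row $(0,0,1)$, and $N$ its unipotent radical.
For a function $F$ on $X$, the constant terms $F^U$ and $F^N$ are its left averages over $U(\Z)\backslash U(\R)$ and $N(\Z)\backslash N(\R)$.

Write $g^*=(g^{-1})^T$ and $g^\iota=w_lg^*w_l$, where $w_l\in\Gamma\cap K$ has $-1$ along the antidiagonal.
The involution $\iota$ preserves $\Gamma$, $U$, $K$ and $dg$, and exchanges the two maximal parabolic subgroups.
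So $F$ is cuspidal exactly when $F^N=(F\circ\iota)^N=0$.

Let $H=GL^+(2,\R)$, $H^1=SL(2,\R)$ and $\Gamma_2=SL(2,\Z)$, with coordinates
\[ h=r\,n_{x_2}\begin{pmatrix}y_2&\\&1\end{pmatrix}\kappa_\theta,\qquad n_x=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad \kappa_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{pmatrix}. \]
Put $\Gamma_\infty=\{n_j:j\in\Z\}$, and let $\mathfrak S\subset H$ be the Siegel set $|x_2|\le\frac12$, $y_2\ge\frac12$.
On $H$ we use $(\det h)^{-2}$ times Lebesgue measure.
On $H^1$ we use $dx_2\,dy_2\,d\theta/(2\pi y_2^2)$, so that $\Gamma_2\backslash H^1$ has volume $\pi/6$.

We embed $H$ in $G$ by $m(h)=\diag(h,1/\det h)$.
Every $g$ can be written $n\,m(h)k$ with $n\in N(\R)$, and then
\[ t(g):=y_1^2y_2=(\det h)^3=|(0,0,1)g|^{-3}. \]

\subsection{Functions on $SO(3,\R)$}
Let $\cV_d$ be the span of the entries of the Wigner matrix $\cD^d$, the irreducible representation of $K$ of dimension $2d+1$.
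We say $v\in\cV_d$ has weight $\ell$ if $v(m(\kappa_\theta)k)=e^{-i\ell\theta}v(k)$.
All we need to know is that $\cD^d_{\ell,j}$ has weight $\ell$, and that
\[ \cB_0=\bigl\{\sqrt{2d+1}\,\cD^d_{\ell,j}: d\ge0,\ |\ell|,|j|\le d\bigr\} \]
is an orthonormal basis of $L^2(K)$.

\subsection{Forms on $GL(2)$}
Let $D_{ij}$ be right differentiation along the $(i,j)$ matrix unit of $\mathfrak{gl}_2$.
The Casimir operator
\[ \Omega=(D_{11}-D_{22})^2+2D_{12}D_{21}+2D_{21}D_{12}+1 \]
has eigenvalue $u^2$ on $p_{\ell,u}(h)=y_2^{(1+u)/2}e^{-i\ell\theta}$.
A \emph{form} of weight $\ell$ and parameter $u$ is a smooth function $\phi$ on $\R^+\Gamma_2\backslash H$, bounded on $\mathfrak S$ by some $By_2^A$, with
\[ \phi(h\kappa_\theta)=e^{-i\ell\theta}\phi(h),\qquad \Omega\phi=u^2\phi,\qquad \sum_{\substack{a\in\Gamma_2\backslash M_2(\Z)\\ \det a=n}}\phi(ah)=\sqrt n\,\lambda_\phi(n)\phi(h) \]
for all $n\ge1$.
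Forms of odd weight are zero.
Put $L(\phi,s)=\sum\lambda_\phi(n)n^{-s}$.
We use the following classical facts.

\smallskip
(A) \emph{The discrete spectrum} \cite[Sections 4--8]{DFI}.
Under raising and lowering, each $\Phi\in\cS_2^d$ has an image $\Phi_\ell$ in weight $\ell$, which is zero or normalized to norm one.
For $|\ell|\le d$, the nonzero $\Phi_\ell$ are bounded forms, and they are an orthonormal basis of the weight $\ell$ part of $\C\oplus L^2_{\rm cusp}(\Gamma_2\backslash H^1)$.
Only finitely many have a given parameter, and their $L$-functions are meromorphic on $\C$.

\smallskip
(B) \emph{Selberg's principle} \cite{Sel}.
If $\phi$ is a form and $\alpha$ is a smooth, compactly supported function on $H$ or $H^1$ which is invariant under conjugation by $SO(2)$, then
\[ \int\phi(h_0h)\alpha(h)\,dh=\phi(h_0)\int p_{\ell,u}(h)\alpha(h)\,dh. \]

\smallskip
(C) \emph{Eisenstein series} \cite[Section 7]{DFI}, \cite[Chapter I]{Sie}.
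For even $\ell$, the series $\cE_\ell(h,u)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_2}p_{\ell,u}(\gamma h)$ is a form with $L$-function $\zeta(s+\frac u2)\zeta(s-\frac u2)$.
Its product with $\zeta(1+u)$ is an Epstein zeta function with a harmonic polynomial.
The function $(u-1)\zeta(1+u)\cE_\ell(h,u)$ is entire in $u$, and in each vertical strip it is $O((1+|u|)^Ay_2^A)$ on $\mathfrak S$ for some $A$.
The residue of $\cE_\ell$ at $u=1$ is $12/\pi$ for $\ell=0$ and zero otherwise.
With $\zeta^*(u)=\pi^{-u/2}\Gamma(u/2)\zeta(u)$,
\[ \cE_\ell(h,u)=c_\ell(u)\cE_\ell(h,-u),\qquad c_\ell(u)=\frac{\zeta^*(u)}{\zeta^*(1+u)}\prod_{j=1}^{|\ell|/2}\frac{2j-1-u}{2j-1+u}. \]
We only use that $c_\ell$ has modulus one on $\Re u=0$ and polynomial growth on $\Re u=\frac12$.
For odd $\ell$ the series vanishes, and we set $c_\ell=1$.

\smallskip
(D) \emph{The zeta function} \cite[Section 3.6]{Tit}.
On $\Re u\ge0$, the function $1/\zeta(1+u)$ is holomorphic and $O(1+|u|)$.

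\smallskip
We will need the completeness in (A) for functions that are merely integrable.
The argument is standard.

\begin{lem}
\label{lem:L1}
Suppose $\Xi\in L^1(\Gamma_2\backslash H^1)$ has weight $\ell$, has constant term zero, and is orthogonal to the cuspidal $\Phi_\ell$. Then $\Xi=0$.
\end{lem}
\begin{proof}
Take $\alpha$ on $H^1$ as in (B), and put $\Xi_\alpha(h)=\int\Xi(hh')\alpha(h')\,dh'$.
Since the constant term is zero,
\[ \Xi_\alpha(h)=\int_{\Gamma_\infty\backslash H^1}\Xi(h')\Bigl(\sum_{j\in\Z}\alpha(h^{-1}n_jh')-\int_\R\alpha(h^{-1}n_xh')\,dx\Bigr)dh'. \]
The bracket is at most the total variation of $x\mapsto\alpha(h^{-1}n_xh')$.
This is $O_\alpha(1)$, because $h^{-1}n_xh=\kappa_\theta^{-1}n_{x/y_2}\kappa_\theta$ and rescaling $x$ does not change the variation.
For $h\in\mathfrak S$ the bracket vanishes unless $y_2(h')\gg_\alpha1$, and that region covers $\Gamma_2\backslash H^1$ a bounded number of times.
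So $\Xi_\alpha$ is bounded.
It is cuspidal of weight $\ell$, and orthogonal to the cuspidal $\Phi_\ell$ by (B), hence zero by (A).
Now let $\alpha$ run through an approximate identity.
\end{proof}

\subsection{Eisenstein series and wave packets}
For $v\in\cV_d$, define
\[ I(xyk,v,\mu)=p_{\rho+\mu}(y)v(k),\qquad E(g,v,\mu)=\sum_{\gamma\in U(\Z)\backslash\Gamma}I(\gamma g,v,\mu). \]
The bottom row of $g$ has length $a_3$, and the first column of $g^{-1}$ has length $1/a_1$.
These two vectors determine the coset $U(\R)g$, so the series converges absolutely for $\Re u_1,\Re u_2>2$.

Given a form $\phi$ and a function $v\in\cV_d$ of the same weight, we regard the pair $\psi=(\phi,v)$ as the function $\psi(n\,m(h)k)=\phi(h)v(k)$ on $G$, and define
\[ I(g,\psi,s)=t(g)^{\frac12+s}\psi(g),\qquad E(g,\psi,s)=\sum_{\gamma\in P(\Z)\backslash\Gamma}I(\gamma g,\psi,s). \]
The cosets $P(\Z)\gamma$ correspond to the primitive bottom rows, so for bounded $\phi$ this converges on $\Re s>\frac12$.
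If $v$ has weight $\ell$, summing first over $U(\Z)\backslash P(\Z)$ gives
\begin{equation}
\label{eq:Stages}
E(g,v,\mu)=E\bigl(g,(\cE_\ell(\cdot,u_1),v),s\bigr),\qquad 3s=u_2+\tfrac12u_1.
\end{equation}
Any form is majorized by a multiple of $\cE_0(\cdot,u)$ with $u$ large, so \eqref{eq:Stages} also shows that every $E(g,\psi,s)$ converges for large $\Re s$.

The matrices in Theorem \ref{thm:Main} have entries
\begin{equation}
\label{eq:Entries}
E^d_{\ell,j}(g,\mu)=E(g,\cD^d_{\ell,j},\mu),\qquad E^d_{\ell,j}(g,\Phi,s)=E\bigl(g,(\Phi_\ell,\cD^d_{\ell,j}),s\bigr).
\end{equation}
Let $\cB_1$ be the set of pairs $(\Phi_\ell,v)$ with $\Phi_\ell\ne0$ and $v\in\cB_0$ of weight $\ell$.
Put
\[ \Pi_0=\cB_0\times\{\Re\mu=0\},\qquad \Pi_1=\cB_1\times\{\Re s=0\}, \]
with measure $d\omega$ equal to counting measure times $d\mu/(2\pi i)^2$, respectively $ds/2\pi i$.
Once the series have been continued, we write $E(g,\omega)$ for the one indexed by $\omega\in\Pi_i$, and $\hat f(\omega)=\ip{f,E(\cdot,\omega)}$.
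Writing out the traces,
\begin{equation}
\label{eq:Scalar}
f_0(g)=\frac1{24}\int_{\Pi_0}\hat f(\omega)E(g,\omega)\,d\omega,\qquad f_1(g)=\int_{\Pi_1}\hat f(\omega)E(g,\omega)\,d\omega.
\end{equation}
The next lemma reduces their convergence to a statement about $L^2$.

\begin{lem}
\label{lem:Packets}
Let $\Pi$ be $\Pi_0$ or $\Pi_1$.
Suppose the continued series are continuous on $X\times\Pi$, and that $T:L^2(\Pi)\to L^2(X)$ is a bounded operator with $T^*f=\hat f$ for all $f\in C_c^\infty(X)$.
Then
\[ Ta(g)=\int_\Pi a(\omega)E(g,\omega)\,d\omega \]
for every $a\in L^2(\Pi)$ for which the integral converges absolutely and locally uniformly.
This is the case for $a=\hat f$.
\end{lem}
\begin{proof}
The formula follows by pairing with $f$ and applying Fubini's theorem.

Let $\Delta$ be the Laplacian of the left-invariant metric on $G$ given by the Euclidean norm on its Lie algebra.
It is a linear combination of the Casimir operators of $G$ and $K$.
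The inducing functions $I$ are eigenfunctions of both, with eigenvalues polynomial in $\mu$ or $s$.
Hence $\Delta E(\cdot,\omega)=\lambda(\omega)E(\cdot,\omega)$ as distributions, with $\lambda$ continuous.
For compactly supported $a$ and for $g$ in a compact set, elliptic regularity and Sobolev's inequality in dimension $8$ give
\[ |Ta(g)|\ll\|Ta\|+\|\Delta^3Ta\|\ll\|(1+|\lambda|^3)a\|. \]
By duality, $E(g,\cdot)/(1+|\lambda|^3)$ is bounded in $L^2(\Pi)$, locally uniformly in $g$.
Applying $T^*$ to $f$ and $\Delta^3f$ shows that $(1+|\lambda|^3)\hat f\in L^2(\Pi)$.
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

A \emph{Paley--Wiener function} will mean the Mellin transform of a smooth, compactly supported function on $\R^+$ or $(\R^+)^2$.

\section{The theta functions}
\label{sect:Theta}
Fix $\psi=(\phi,v)$, where $\phi$ is a form of even weight $\ell$ and parameter $u$, and $v\in\cV_d$.

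\subsection{Unfolding}
For a Schwartz function $\Psi$ on the real $3\times2$ matrices $\xi=(\xi_1,\xi_2)$, put
\begin{align*}
\Theta_\Psi(g,h)&=\sum_{\substack{\xi\in M_{3\times2}(\Z)\\ \operatorname{rank}\xi=2}}\Psi(g^{-1}\xi h),\\
J_\Psi(g,s)&=\int_{\Gamma_2\backslash H}\Theta_\Psi(g,h)\phi(h)(\det h)^{\frac32+3s}\,dh.
\end{align*}
For $h\in\mathfrak S$ we have $\|\xi h\|\gg r\|\xi\|$, and also $\|\xi h\|\ge ry_2\asymp\|h\|$, since $\xi_1\ne0$.
As $1/r\asymp\|h\|/\det h$, this gives
\begin{equation}
\label{eq:ThetaBound}
\sum_\xi|\Psi(g^{-1}\xi h)|\ll_C(1+\|h\|)^{-C}(\det h)^{-7}
\end{equation}
for every $C$.
For $g$ in a compact set, the implied constant is a Schwartz seminorm of $\Psi$.
Since $y_2\asymp\|h\|^2/\det h$, the integral $J_\Psi$ converges absolutely for large $\Re s$, and its part over $\det h\ge1$ converges for all $s$.

Let $\be$ be the first two columns of the $3\times3$ identity matrix, and fix representatives $\gamma$ for $P(\Z)\backslash\Gamma$.
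Each $\xi$ in the sum is uniquely $\gamma^{-1}\be a$ with $a\in M_2(\Z)$ and $\det a>0$: the bottom row of $\gamma$ is the primitive vector in the direction of $\xi_1\times\xi_2$.
We unfold the right action of $\Gamma_2$ on $a$ and substitute $h\mapsto a^{-1}h$.
The matrix $a^{-1}$ is a positive multiple of the adjugate of $a$, so the remaining sum over $a$ is a sum of Hecke operators.
Thus, for large $\Re s$,
\begin{equation}
\label{eq:Unfold}
J_\Psi(g,s)=L(\phi,1+3s)\sum_{\gamma\in P(\Z)\backslash\Gamma}\Lambda_\Psi(\gamma g,s),
\end{equation}
where $\Lambda_\Psi(g,s)=\int_H\Psi(g^{-1}\be h)\phi(h)(\det h)^{\frac32+3s}\,dh$.
In coordinates,
\begin{equation}
\label{eq:Local}
\Lambda_\Psi(n\,m(h_0)k,s)=(\det h_0)^{\frac32+3s}\int_H\Psi(k^{-1}\be h)\phi(h_0h)(\det h)^{\frac32+3s}\,dh.
\end{equation}

\subsection{The test function}
Every real matrix of rank two has the form $k^{-1}\be h$, and the pair $(k,h)$ is unique up to $(k,h)\mapsto(m(\kappa)k,\kappa h)$ with $\kappa\in SO(2)$.
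So for $\alpha$ on $H$ as in (B),
\[ \Psi_0(k^{-1}\be h)=\frac1{2\pi}\int_0^{2\pi}v(m(\kappa_\theta)k)\,\alpha(\kappa_\theta h)\,d\theta \]
defines a smooth function with compact support in the matrices of rank two.
By \eqref{eq:Local} and (B),
\[ \Lambda_{\Psi_0}(g,s)=\tilde\alpha(u,s)I(g,\psi,s),\qquad \tilde\alpha(u,s):=\int_H\alpha(h)p_{\ell,u}(h)(\det h)^{\frac32+3s}\,dh. \]

With $\partial_j$ the gradient in the column $\xi_j$, we now take
\[ \Psi=(\partial_1\times\partial_2)\cdot\bigl((\xi_1\times\xi_2)\Psi_0\bigr). \]
Both $\Psi$ and its Fourier transform $\widehat\Psi$ vanish on the matrices of rank less than two.
For $\Psi$ this follows from the support, and for $\widehat\Psi$ from the fact that $\partial_1\times\partial_2$ transforms into a multiple of $\xi_1\times\xi_2$.

On functions of $\xi$ we have $D_{ij}=\xi_i\cdot\partial_j$.
Expanding the product of the two cross products gives the Capelli identity
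\[ \Psi=\bigl((D_{11}+2)(D_{22}+3)-D_{12}D_{21}\bigr)\Psi_0=\tfrac14\bigl((D_{11}+D_{22}+5)^2-\Omega\bigr)\Psi_0. \]
Integration by parts in $\Lambda_\Psi$ replaces $D_{11}+D_{22}$ by $-3-6s$ and $\Omega$ by $u^2$.
So \eqref{eq:Unfold} becomes
\begin{equation}
\label{eq:JE}
J_\Psi(g,s)=\tilde\alpha(u,s)E^*(g,\psi,s),
\end{equation}
where
\[ E^*(g,\psi,s):=\bigl((3s-1)^2-\tfrac14u^2\bigr)L(\phi,1+3s)E(g,\psi,s). \]

\subsection{Analytic continuation}
Because the singular terms vanish on both sides, Poisson summation reads
\[ \Theta_\Psi(g,h)=(\det h)^{-3}\Theta_{\widehat\Psi}(g^*,h^*). \]
Also $h^*=(\det h)^{-1}\kappa_{\pi/2}h\kappa_{\pi/2}^{-1}$, so $\phi(h^*)=i^\ell\phi(h)$.
Substituting $h\mapsto h^*$ in the range $\det h<1$, we obtain
\begin{multline}
\label{eq:Riemann}
J_\Psi(g,s)=\int_{\substack{\Gamma_2\backslash H\\ \det h\ge1}}\Bigl(\Theta_\Psi(g,h)(\det h)^{\frac32+3s}\\
+i^\ell\Theta_{\widehat\Psi}(g^*,h)(\det h)^{\frac32-3s}\Bigr)\phi(h)\,dh,
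\end{multline}
which is entire in $s$ by \eqref{eq:ThetaBound}.

Given a point $(u,s)$, take $\alpha$ to be a standard bump function of mass one and radius $\delta$ about the identity, where $\delta$ is a small constant times $(1+|u|+|s|)^{-1}$.
Then $|\tilde\alpha|\ge\frac12$ near that point, and each Schwartz seminorm of $\Psi$ or $\widehat\Psi$ is bounded by a power of $1/\delta$.
Dividing \eqref{eq:Riemann} by $\tilde\alpha$ gives the following.

\begin{prop}
\label{prop:Cont}
The function $E^*(g,\psi,s)$ extends to an entire function of $s$, continuous in $(g,s)$.
If $|\phi|\le By_2^A$ on $\mathfrak S$, then for $g$ and $\Re s$ in compact sets
\[ E^*(g,\psi,s)\ll B(1+|u|+|s|)^{A'}, \]
where $A'$ and the implied constant depend only on $A$, $v$ and the compact sets.
If $\phi$ varies holomorphically with $u$, with $A$ and $B$ locally bounded, then $E^*$ is holomorphic in $(u,s)$ and continuous in $(g,u,s)$.
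\end{prop}

By (A), it follows that $E(g,\psi,s)$ is meromorphic in $s$ for $\psi\in\cB_1$.

\subsection{The functional equation}
Now suppose $\phi=\Phi_\ell$.
Formula \eqref{eq:Riemann} holds for $\widehat\Psi$ as well, and comparing the two versions gives
\begin{equation}
\label{eq:JFE}
J_\Psi(g^*,s)=i^\ell J_{\widehat\Psi}(g,-s).
\end{equation}

Consider the integral in \eqref{eq:Local} with $\widehat\Psi$ in place of $\Psi$.
It converges absolutely for $\Re s>-\frac16$, since $\phi$ is bounded and $|\det h|^c$ is locally Lebesgue integrable for $c>-1$.
As a function of $k$ it lies in $\cV_d$, because the passage from $\Psi_0$ to $\widehat\Psi$ commutes with rotations.
As a function of $h_0$ it is a superposition of right translates of $\phi$, so it lies in the $u^2$-eigenspace of $\Omega$ in $\C\oplus L^2_{\rm cusp}$.
If we expand it in $\cB_0$, the coefficient of each $v'$ has the same weight as $v'$, since the integral depends only on $m(h_0)k$.

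By (A), then, $\Lambda_{\widehat\Psi}(g,s)$ is a linear combination of a fixed finite set of the $I(g,\psi',s)$, $\psi'\in\cB_1$, with coefficients holomorphic on $\Re s>-\frac16$.
By \eqref{eq:Unfold} and continuation, $J_{\widehat\Psi}(g,s)$ is $L(\phi,1+3s)$ times the same combination of the $E(g,\psi',s)$ on this half-plane.
Finally, replacing $g^*$ by $g^\iota$ in an Eisenstein series only replaces $v$ by $v(\cdot\,w_l)$.
So \eqref{eq:JE} and \eqref{eq:JFE} yield

\begin{prop}
\label{prop:MaxFE}
For $\psi\in\cB_1$, there are finitely many $\psi'\in\cB_1$ and functions $C_{\psi,\psi'}$, meromorphic on $\Re s<\frac16$, such that
\[ E(g^\iota,\psi,s)=\sum_{\psi'}C_{\psi,\psi'}(s)E(g,\psi',-s). \]
\end{prop}

We will not need to know anything more about these coefficients.

\section{The minimal parabolic Eisenstein series}
\label{sect:Min}
\subsection{Continuation}
Apply Proposition \ref{prop:Cont} with $\phi=(u_1-1)\zeta(1+u_1)\cE_\ell(\cdot,u_1)$.
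By \eqref{eq:Stages} and (C), the function $E^*$ is then
\[ E(g,v,\mu)\prod_{j=1}^3(u_j-1)\zeta(1+u_j). \]
This product is therefore entire in $\mu$, and polynomially bounded for bounded $\Re\mu$.
Using (D), we conclude:

\begin{prop}
\label{prop:MinCont}
The series $E(g,v,\mu)$ is meromorphic in $\mu$.
On the tube $0\le\Re u_1,\Re u_2\le3$, its product with $(u_1-1)(u_2-1)(u_3-1)$ is holomorphic and polynomially bounded, locally uniformly in $g$.
\end{prop}

\subsection{Functional equations and the constant term}
Put $v^\iota(k)=v(k^\iota)$.
For $v$ of weight $\ell$, in the coordinates $(u_1,u_2)$,
\begin{align}
\label{eq:FE1}
E(g,v,(u_1,u_2))&=c_\ell(u_1)E(g,v,(-u_1,u_1+u_2)),\\
\label{eq:FE2}
E(g,v,(u_1,u_2))&=E(g^\iota,v^\iota,(u_2,u_1)).
\end{align}
The first follows from \eqref{eq:Stages} and (C), and the second from the definition.
Equation \eqref{eq:FE1} is the functional equation for one simple reflection, and conjugating it by \eqref{eq:FE2} gives the other.
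Choosing a word for each $w\in W$, we get operators $M(w,\mu)$ on each $\cV_d$, meromorphic in $\mu$ and unitary on $\Re\mu=0$, with
\begin{equation}
\label{eq:FE}
E(g,v,\mu)=E(g,M(w,\mu)v,\mu^w).
\end{equation}

Let $\Sigma v(k)=\sum_{\epsilon\in V}v(\epsilon k)$.
This operator is self-adjoint, of norm at most $4$.
Since $V\subset\Gamma$ normalizes $U(\Z)$, we have $E(g,\Sigma v,\mu)=4E(g,v,\mu)$.

In the region of convergence, split $E^U(yk,v,\mu)$ according to the Bruhat cell of $\gamma$.
The cell of $w$ unfolds to a sum of multiples of the integrals
\[ \int_{(U\cap w^{-1}Uw)\backslash U}I(\epsilon wxyk,v,\mu)\,dx,\qquad\epsilon\in V. \]
The substitution $x\mapsto yxy^{-1}$ shows that each is $p_{\rho+\mu^w}(y)$ times a function of $k$.
The identity cell contributes $p_{\rho+\mu}(y)\Sigma v(k)$.

For generic $\mu$, the six characters $p_{\rho+\mu^w}$ are linearly independent.
Their coefficients can thus be solved for in terms of finitely many values of $E^U$, so this description continues meromorphically.
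Comparing the coefficients of $p_{\rho+\mu^w}$ on the two sides of \eqref{eq:FE} now determines all of them:
\begin{equation}
\label{eq:Const}
E^U(g,v,\mu)=\sum_{w\in W}I(g,\Sigma M(w,\mu)v,\mu^w).
\end{equation}

\subsection{The minimal parabolic projection}
We view $L^2(\Pi_0)$ as a space of $L^2(K)$-valued functions on $\Re\mu=0$.
Let $\cA$ be the span of the functions $\beta(\mu)v$, with $\beta$ Paley--Wiener and $v\in\cB_0$.
For $a\in\cA$, put
\begin{equation}
\label{eq:Ea}
E_a(g)=\int_{\Re u_1=\Re u_2=3}E(g,a(\mu),\mu)\frac{d\mu}{(2\pi i)^2}=\sum_{\gamma\in U(\Z)\backslash\Gamma}I_a(\gamma g),
\end{equation}
where $I_a$ is the same integral of $I$.
By Mellin inversion, the $I_a$ are exactly the finite sums of functions $\chi(y)v(k)$ with $\chi$ smooth and compactly supported.
In particular $E_a\in C_c^\infty(X)$.
Unfolding expresses $\ip{E_a,F}$ as the integral of $I_a\overline{F^U}$ over $y$ and $k$, so \eqref{eq:Const} gives
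\begin{equation}
\label{eq:Pair}
\ip{E_a,E(\cdot,v,\mu)}=\sum_{w\in W}\ip{a(-\bar\mu^w),\Sigma M(w,\mu)v}_K.
\end{equation}
On $\Re\mu=0$ this says that $\widehat{E_a}=Sa$, where
\[ Sa(\mu):=\sum_{w\in W}M(w,\mu)^{-1}\Sigma\,a(\mu^w) \]
is an operator of norm at most $24$ on $L^2(\Pi_0)$.

Let $q(\mu)=\prod_{j=1}^3(u_j^2-1)$.
For $a\in q\cA$, Proposition \ref{prop:MinCont} lets us move \eqref{eq:Ea} to $\Re\mu=0$ without meeting a pole.
Hence
\begin{equation}
\label{eq:Adj0}
\ip{E_a,f}=\int_{\Pi_0}a\,\overline{\hat f}\,d\omega\qquad(a\in q\cA,\ f\in C_c^\infty(X)).
\end{equation}
Taking $f=E_a$ gives $\|E_a\|^2=\ip{a,Sa}\le24\|a\|^2$.

Paley--Wiener functions are dense in the Schwartz space of $\Re\mu=0$.
So if each component of a function on $\Pi_0$ is square-integrable against some negative power of $1+|\mu|$, and the function is orthogonal to $q\cA$, then it vanishes almost everywhere.
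We use this twice.
First, $q\cA$ is dense in $L^2(\Pi_0)$, so $a\mapsto E_a$ extends from $q\cA$ to a bounded operator $T_0$.
Second, $T_0^*f-\hat f$ is orthogonal to $q\cA$ by \eqref{eq:Adj0}, and the components of $\hat f$ grow polynomially, so $T_0^*f=\hat f$.

It follows that $T_0^*T_0=S$, and that Lemma \ref{lem:Packets} applies to $T_0$.
For $a\in\cA$, the lemma and \eqref{eq:FE} give
\[ T_0Sa=\sum_{w\in W}\int_{\Re\mu=0}E(\cdot,\Sigma\,a(\mu^w),\mu^w)\frac{d\mu}{(2\pi i)^2}=24\,T_0a. \]
Thus $\frac1{24}T_0T_0^*$ is the identity on the range of $T_0$, and it is zero on the orthogonal complement.
Let $\cH_0$ be the closure of that range.
In view of \eqref{eq:Scalar}, we have shown

\begin{prop}
\label{prop:MinProj}
The expression for $f_0$ converges absolutely and locally uniformly to the orthogonal projection of $f$ onto $\cH_0$.
\end{prop}

\section{The maximal parabolic Eisenstein series}
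\label{sect:Max}
Let $Z=P(\Z)N(\R)\backslash G$.
Since $\frac{dy_1\,dy_2}{(y_1y_2)^3}=\frac12\frac{dt}{t^2}\frac{dy_2}{y_2^2}$, integration on $Z$ is given by
\begin{equation}
\label{eq:MeasZ}
\int_Z\varphi=\frac12\int_0^\infty\int_{\Gamma_2\backslash H^1}\int_K\varphi\bigl(m(t^{1/6}h)k\bigr)\,dk\,dh\,\frac{dt}{t^2}.
\end{equation}
For a function $\varphi$ on $Z$, put
\[ E_\varphi(g)=\sum_{\gamma\in P(\Z)\backslash\Gamma}\varphi(\gamma g),\qquad \sigma\varphi(g)=\varphi(\diag(1,-1,-1)g). \]

Our test functions are the finite sums
\begin{equation}
\label{eq:Test1}
\varphi=\sum_{\psi\in\cB_1}t^{\frac12}\beta_\psi(t)\,\psi,\qquad\beta_\psi\in C_c^\infty(\R^+).
\end{equation}
To such a $\varphi$ we attach $b(\psi,s)=\int_0^\infty\beta_\psi(t)t^{-s}\frac{dt}t$.
These $b$ are dense in $L^2(\Pi_1)$, and \eqref{eq:MeasZ} gives $\|\varphi\|_Z^2=\frac12\|b\|^2$.
The map $\sigma$ is a unitary involution.
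It preserves the test functions, as it acts on $(\phi,v)$ by conjugating the argument of $\phi$ by $\diag(1,-1)$ and translating $v$.

\subsection{The second moment}
\label{sect:Moment}
For $R\ge1$, let $\nu_R(g)$ count the primitive vectors of length at most $R$ in $\Z^3g$.
On a Siegel set, where $y_1,y_2\gg1$,
\begin{equation}
\label{eq:Count}
\nu_R(g)\le\prod_{i=1}^3\Bigl(1+\frac{2R}{a_i}\Bigr)\ll R^3(a_1+a_3^{-1})\ll R^3(y_1y_2)^{2/3},
\end{equation}
and the right-hand side is square-integrable there.
For a test function, $|E_\varphi|\ll\nu_R$ for some $R$, so $E_\varphi\in L^2(X)$.
We claim that
\begin{equation}
\label{eq:Moment}
\ip{E_\varphi,E_{\varphi'}}=\ip{\varphi+\sigma\varphi,\varphi'}_Z+\frac1{\vol X}\int_Z\varphi\,\int_Z\overline{\varphi'}.
\end{equation}

Suppose first that $\varphi$ involves only cusp forms.
Group the terms of $E_\varphi$ by the first two entries $(A,B)$ of the bottom row of $\gamma$; each group is invariant under $N(\Z)$.
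If $(A,B)\ne0$, let $n(\tau)\in N(\R)$ have last column $(\tau B,-\tau A,1)^T$.
It fixes the bottom row of $\gamma$, so $\gamma n(\tau)\gamma^{-1}$ lies in $P$.
For $\tau\ne0$ it does not lie in $N$, because $(0,0,1)\gamma^{-1}$ is not a multiple of $(0,0,1)$.
Its image in $P/N=H^1$ is therefore a nontrivial unipotent one-parameter group, with value in $\Gamma_2$ at $\tau=1$.
By cuspidality, $\int_0^1\varphi(\gamma n(\tau)g)\,d\tau=0$ for all $g$.
Only the bottom rows $(0,0,\pm1)$ remain, and
\begin{equation}
\label{eq:CuspConst}
E_\varphi^N=\varphi+\sigma\varphi.
\end{equation}
As $\int_Z\varphi=0$, unfolding $E_{\varphi'}$ proves \eqref{eq:Moment} in this case.
The case where $\varphi'$ is cuspidal is symmetric.

In the remaining case, $\varphi$ and $\varphi'$ depend only on the bottom row of $g$, and \eqref{eq:Moment} is Rogers' formula.
We prove it for all bounded measurable functions of bounded support on $\R^3$.
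The left-hand side is the integral of a sum over pairs of primitive vectors.
The equal and opposite pairs give $\ip{\varphi+\sigma\varphi,\varphi'}_Z$.
The others define a $G$-invariant measure on the set of linearly independent pairs in $\R^3\times\R^3$, which is locally finite by \eqref{eq:Count}.
That set is a single $G$-orbit, so the measure is a multiple of Lebesgue measure.
Hence these pairs contribute $c\int_Z\varphi\int_Z\overline{\varphi'}$ for some constant $c$.

To find $c$, let $\varphi=\varphi'$ be the indicator function of the ball of radius $R$.
Then $E_\varphi=\nu_R$, and $\int_X\nu_R=\int_Z\varphi=\frac\pi{12}R^3$ by \eqref{eq:MeasZ}.
Primitive vectors have density $1/\zeta(3)$, so $R^{-3}\nu_R$ tends pointwise to $C=4\pi/(3\zeta(3))$.
By \eqref{eq:Count}, the convergence holds in $L^2(X)$ too.
The first and second moments give
\[ C\vol X=\frac\pi{12},\qquad C^2\vol X=c\Bigl(\frac\pi{12}\Bigr)^2. \]
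So $c=1/\vol X=16/\zeta(3)$, which proves \eqref{eq:Moment}.

Now define
\[ T_1b=E_\varphi-\frac1{\vol X}\int_Z\varphi. \]
This has mean zero, and $\ip{T_1b,T_1b'}=\ip{\varphi+\sigma\varphi,\varphi'}_Z$ by \eqref{eq:Moment}.
So $T_1$ extends to a bounded operator on $L^2(\Pi_1)$.
Transporting $\sigma$ to that space, we find that $T_1^*T_1=\frac12(1+\sigma)$ is an orthogonal projection.
Hence $T_1$ is a partial isometry: its range $\cH_1$ is closed, and $T_1T_1^*$ is the projection onto $\cH_1$.

\subsection{The maximal parabolic projection}
We still have to identify $T_1^*$.
Fix $\psi\in\cB_1$ and $f\in C_c^\infty(X)$, and consider the meromorphic function $Q(s)=\ip{E(\cdot,\psi,s),f}$.
For $\Re s>\frac12$, unfolding gives $Q(s)=\int_0^\infty\eta(t)t^s\frac{dt}t$, where
\[ \eta(t)=\frac{t^{-1/2}}2\int_{\Gamma_2\backslash H^1}\int_K\bigl(\psi\overline{f^N}\bigr)\bigl(m(t^{1/6}h)k\bigr)\,dk\,dh. \]
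This is $O(t^{-1/2})$.
It vanishes for large $t$, because the lattices in the support of $f$ have no very short vectors.

For $\varphi=t^{1/2}\beta(t)\psi$, the same unfolding gives
\begin{equation}
\label{eq:Adj1}
\ip{T_1b,f}=\int_0^\infty\beta(t)\eta_0(t)\frac{dt}t,\qquad \eta_0(t):=\eta(t)-rt^{-1/2}.
\end{equation}
Here $r=r_\psi\ip{1,f}$, with a constant $r_\psi$ independent of $f$.
Since $T_1$ is bounded, $\eta_0\in L^2(dt/t)$.

The function $\eta_1=\eta_0+rt^{-1/2}\mathbf 1_{t>1}$ is then square-integrable and vanishes for large $t$.
Its Mellin transform $\int\eta_1t^s\frac{dt}t$ is thus holomorphic on $\Re s>0$ and bounded in closed vertical strips there.
By continuation from $\Re s>\frac12$, it equals $Q(s)-r/(s-\frac12)$.
As $\Re s\to0$, it converges in $L^2$ to the Mellin--Plancherel transform of $\eta_1$, which is therefore given by the same formula almost everywhere on $\Re s=0$.
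The transform of $rt^{-1/2}\mathbf 1_{t>1}$ on that line is $-r/(s-\frac12)$.
So the Mellin--Plancherel transform of $\eta_0$ is $Q(s)$ itself.

In particular, $Q$ is square-integrable on $\Re s=0$ and cannot have a pole there.
Since $f$ is arbitrary, neither can $E(\cdot,\psi,s)$.
Parseval's formula in \eqref{eq:Adj1} now gives $T_1^*f=\hat f$, so Lemma \ref{lem:Packets} applies to $T_1$.

We note two consequences.
First, if $b$ is supported in a compact set avoiding the poles of the $C_{\psi,\psi'}$, then Proposition \ref{prop:MaxFE} writes $(T_1b)\circ\iota$ in the form $T_1b'$.
Such $b$ are dense, so $\cH_1$ is stable under $\iota$.

Second, let $\beta$ be Paley--Wiener.
The integral of $\beta(s)E(\cdot,\psi,s)$ over $\Re s=1$ is one of the functions $E_\varphi$.
After pairing with $f$, our bound on $Q$ allows us to move the line anywhere in $\Re s>0$.
The only possible residue, at $s=\frac12$, corresponds to the constant function $\beta(\frac12)r_\psi$.
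Altogether, we have

\begin{prop}
\label{prop:MaxProj}
The expression for $f_1$ converges absolutely and locally uniformly to the orthogonal projection of $f$ onto $\cH_1$.
This space is orthogonal to the constants and stable under $\iota$.
For $\psi\in\cB_1$, the distribution
\[ \int_{\Re s=c}\beta(s)E(\cdot,\psi,s)\,ds \]
lies in $\cH_1\oplus\C$ if $c=0$ and $\beta$ is square-integrable, or if $0<c\ne\frac12$ and $\beta$ is Paley--Wiener.
\end{prop}

\section{The residual spectrum}
\label{sect:Res}
Let $v_0$ be the weight zero component of $v\in\cV_d$.
By \eqref{eq:Stages} and (C),
\begin{equation}
\label{eq:Res}
\mathcal R(g,v,z):=\res_{u_1=1}E(g,v,(u_1,z))=\frac{12}\pi E\Bigl(g,(1,v_0),\frac{2z+1}6\Bigr),
\end{equation}
first for large $\Re z$, and then as meromorphic functions of $z$.

\subsection{Orthogonality}
The functions $E_{qa}$ with $a\in\cA$ are dense in $\cH_0$.
They are orthogonal to the constants, since unfolding gives $\ip{E_{qa},1}=q(\rho)\ip{a(\rho),1}_K=0$.
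If $\varphi$ is cuspidal, then $E_\varphi^U=0$ by \eqref{eq:CuspConst}, so $\ip{E_{qa},E_\varphi}=0$.
Thus the cuspidal components of $T_1^*E_{qa}$ vanish.

The polynomial $q$ is even and $W$-invariant, with real coefficients, so \eqref{eq:Pair} implies
\[ \ip{E(\cdot,v,\mu),E_{qa}}=q(\mu)\ip{E(\cdot,v,\mu),E_a}. \]
The right-hand side has no pole along $u_1=1$.
By \eqref{eq:Res}, the remaining components of $T_1^*E_{qa}$ vanish too.
Hence $\cH_0$, $\cH_1$ and $\C$ are mutually orthogonal.

\subsection{The contour shift}
We claim that $E_a\in\cH_0\oplus\cH_1\oplus\C$ for every $a\in\cA$.
We may take $a=\beta(u_1,u_2)v$ with $v$ of weight $\ell$.
Using Proposition \ref{prop:MinCont}, move the real part of $(u_1,u_2)$ in \eqref{eq:Ea} along the path
\[ (3,3)\longrightarrow(\tfrac12,3)\longrightarrow(\tfrac12,0)\longrightarrow(0,0). \]
The final integral is $T_0a\in\cH_0$, by Lemma \ref{lem:Packets}.

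The first leg crosses $u_1=1$, the second crosses $u_2=1$ and $u_3=1$, and the third crosses nothing.
By \eqref{eq:FE1} and \eqref{eq:FE2}, the three residues are constant multiples of
\begin{gather*}
\int_{\Re z=3}\beta(1,z)\mathcal R(g,v,z)\,dz,\qquad
\int_{\Re z=\frac12}\beta(z,1)\mathcal R(g^\iota,v^\iota,z)\,dz,\\
\int_{\Re z=\frac12}\beta(z,1-z)c_\ell(z)\mathcal R(g^\iota,v^\iota,-z)\,dz.
\end{gather*}
By \eqref{eq:Res}, and up to $\iota$, these are finite sums of the integrals in Proposition \ref{prop:MaxProj}, on the lines $\Re s=\frac76$, $\frac13$ and $0$.
The first two coefficient functions are Paley--Wiener, and the third decays rapidly.
So each of the three lies in $\cH_1\oplus\C$, and the claim follows.

\subsection{Cuspidality}
Let $F=f-f_0-f_1-f_2$.
By Propositions \ref{prop:MinProj} and \ref{prop:MaxProj} and the orthogonality just shown, $F$ is continuous, square-integrable and orthogonal to $\cH_0\oplus\cH_1\oplus\C$.
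It is therefore orthogonal to every $E_a$, which means that $F^U=0$.

For $\beta\in C_c^\infty(\R^+)$ and $v\in\cB_0$ of weight $\ell$, put
\[ \Xi(h)=\int_0^\infty\int_KF^N\bigl(m(t^{1/6}h)k\bigr)\beta(t)\overline{v(k)}\,dk\,dt,\qquad h\in\Gamma_2\backslash H^1. \]
This function has weight $\ell$, and its constant term is zero because $F^U=0$.
It is integrable, since $\int|\Xi|\ll\int_X|F|\nu_R<\infty$ for a suitable $R$.
Its inner product with any $\Phi_\ell$ has the form $\ip{F,E_\varphi}$ with $\varphi$ as in \eqref{eq:Test1}, and so is zero.
Lemma \ref{lem:L1} gives $\Xi=0$.
As $\beta$ and $v$ are arbitrary, $F^N=0$.

Finally, $F\circ\iota$ also has vanishing constant term along $U$, and it is orthogonal to $\cH_1\oplus\C$ because that space is stable under $\iota$.
The same argument gives $(F\circ\iota)^N=0$.
Thus $F$ is cuspidal, and Theorem \ref{thm:Main} is proved. \qed

\end{document}
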